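\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{subsec}[theorem]{}

\newcommand{\Oq}{\mathcal O_q}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bfr}{\mathbf r}
\newcommand{\Rc}{\check R}
\newcommand{\qh}{\widehat q}
\newcommand{\cN}{\mathcal N}
\newcommand{\mm}{\mathsf m}
\newcommand{\bb}{\mathsf b}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Commutation relations for generalized quantum minors]
{Commutation relations for generalized quantum minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Commutation relations for generalized quantum minors are obtained in all Lie
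types, with coefficients given by a single product over roots. They cover all
pairs of minuscule minors and, for arbitrary highest weights, all pairs
satisfying a condition on roots. The condition is shown to be sharp.
\end{abstract}

\maketitle

\section*{Introduction}

When two generators of a quantized coordinate ring are moved past each other,
correction terms appear. One would like these terms to be products of
generators of the same kind, with coefficients that can be read off from the
indices. For the quantum minors of an $n\times n$ quantum matrix, Goodearl
\cite{Goo} achieved both aims. He found a product formula for the values of the
braiding form $\bfr$ on pairs of quantum minors \cite[Theorem 4.6]{Goo}, and
deduced closed commutation relations \cite[Theorems 5.2, 6.3]{Goo}, in place of
an earlier algorithm of Fioresi \cite{Fi}. Danilov and Karzanov \cite{DaKa}
have since given a combinatorial test for homogeneous quadratic identities
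among these minors.

For a simple group $G$, the corresponding elements of $\Oq(G)$ are the
generalized quantum minors of Berenstein and Zelevinsky \cite{BeZe}, that is,
the matrix coefficients $[\gamma|\zeta]$ between extremal weight vectors of a
simple module. They generate $\Oq(G)$, by work of Oya--Qin--Yakimov \cite{OQY}
and Dey \cite{Dey}. Certain pairs of them are known to commute up to a power of
$q$ \cite[Equation (10.3)]{BeZe}. For other pairs one needs entries of
R-matrices, and outside type $A$ these have been found one family at a time.
The vector representations are treated in \cite{RTF}. Kuniba and Sergeev
\cite{KuSe} express the spin R-matrices as matrix products, Johnson and Nowlin
\cite{JoNo} work out a half-spin module of $D_5$, and Jin and Ma \cite{JiMa}
handle the $56$-dimensional module of $E_7$ by computer. The factorized
universal R-matrix \cite[8.30]{Jan} and the Hasse diagram method of \cite{KMS}
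are general, but they leave the entries as sums to be evaluated.

We extend Goodearl's theorems to all types, and we determine how far relations
of his form can go. Let $Q^+(\gamma,\delta)$ be the set of positive roots
$\alpha$ with $\gamma\cdot\alpha>0>\delta\cdot\alpha$. Call the pair of weights
$(\gamma,\delta)$ \emph{thin} if $\gamma\cdot\alpha^\vee=1$ and
$\delta\cdot\alpha^\vee=-1$ for all such $\alpha$. We prove that, whenever
$(\delta,\gamma)$ and $(\zeta,\eta)$ are thin,
\begin{equation}\label{eq0.1}
[\gamma|\zeta][\delta|\eta]=q^{\zeta\cdot\eta-\gamma\cdot\delta}
\sum_{\theta,\kappa}\overline{c_\theta(\delta,\gamma)}\,c_\kappa(\zeta,\eta)\,
[\delta-\theta|\eta+\kappa]\,[\gamma+\theta|\zeta-\kappa].
\end{equation}
Here $\theta$ and $\kappa$ run over the sums of pairwise orthogonal roots from
$Q^+(\delta,\gamma)$ and $Q^+(\zeta,\eta)$, and the bar inverts $q$. Each
coefficient is a signed power of $q$ times a product of binomials $1\pm q^k$,
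and one formula, \eqref{eq5.1}, gives it in every type.

Pairs of minuscule weights are always thin. Thus \eqref{eq0.1} applies to
arbitrary pairs of minuscule minors, and for these our relations span all
homogeneous quadratic relations when $q$ is an indeterminate. The minuscule
case in type $A$ is that of \cite{Goo}. The formula for $\bfr$ itself holds
more widely, for instance when only one of its two arguments is minuscule.
Conversely, the braiding sends a tensor product of extremal vectors to a
combination of such tensors \emph{only} when the pair of weights is thin. It
follows that two nonzero highest weights admit relations of the shape
\eqref{eq0.1} for all their minors, with any coefficients at all, if and only
if both are minuscule. We do not evaluate $\bfr$ on the remaining pairs of
minors, but we show that its values there need not be products of binomials.

Our method is to commute the braiding with Lusztig's braid operators. This
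gives a recursion of the form introduced by Deodhar \cite{Deo} for parabolic
Kazhdan--Lusztig $R$-polynomials, with unequal parameters when there are two
root lengths. (In type $A$, the link between tensor products and parabolic
Kazhdan--Lusztig theory is well established; see \cite{Bru}.) For Hermitian
symmetric quotients with equal parameters, Brenti \cite{Bre1,Bre2} factored the
$R$-polynomials type by type, and Pruett \cite{Pru} gave a uniform algorithm
for them. These results anticipate the factorization of our coefficients in the
simply laced minuscule cases. We solve the recursion directly, without the
classification of root systems, by a product modelled on Macdonald's formula
for Poincar\'e series \cite{Mac}.

Section \ref{sec1} fixes notation. The recursion is derived in Section
\ref{sec2}, and the product which solves it is studied in Section \ref{sec3}.
The main results are Theorems \ref{thm4.4} and \ref{thm5.2}, together with the
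converse, Theorem \ref{thm6.1}. Section \ref{sec7} writes out the coefficients
in several families and compares them with known values.

\section{Notation and conventions}\label{sec1}

Let $G$ be a simply connected simple complex group, or $GL_n$. Throughout, $q$
is an indeterminate; specialization is discussed in \S\ref{sub5.3}.

\begin{subsec}\textbf{Roots and weights.}
Let $\Phi\supset\Phi^+$ be the roots and positive roots, $W$ the Weyl group,
and $w_0$ its longest element. We write $\gamma\cdot\delta$ for the invariant
inner product in which short roots have square length $2$. For $GL_n$, the
standard weights $\epsilon_i$ are orthonormal. For $\alpha\in\Phi$, set
\[
\pr\gamma\alpha=\gamma\cdot\alpha^\vee,\qquad
q_\alpha=q^{\alpha\cdot\alpha/2},\qquad t_\alpha=q_\alpha^2,\qquad
\qh_\alpha=q_\alpha-q_\alpha^{-1}.
\]
A weight $\gamma$ is \emph{minuscule} if $|\pr\gamma\alpha|\le1$ for all
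$\alpha$. The base field is $\KK=\mathbb Q(q^{1/d})$, with $d$ chosen so that
$q^{\gamma\cdot\delta}\in\KK$ for all weights $\gamma,\delta$.
\end{subsec}

\begin{subsec}\textbf{Generalized quantum minors.}
Let $U$ be the quantized enveloping algebra, with
\[
\Delta E_\alpha=E_\alpha\otimes1+K_\alpha\otimes E_\alpha,\qquad
\Delta F_\alpha=F_\alpha\otimes K_\alpha^{-1}+1\otimes F_\alpha
\]
for simple roots $\alpha$. Let $V(\lambda)$ be the simple module of type 1 with
highest weight vector $v_\lambda$. Its \emph{extremal vectors} $v_\gamma$, for
$\gamma\in W\lambda$, are determined by $v_{s_\alpha\gamma}=F_\alpha^{(k)}
v_\gamma$ when $\alpha$ is simple and $k=\pr\gamma\alpha\ge0$ (see
\cite[39.3.7]{Lus}). Let $f_\gamma\in V(\lambda)^*$ take the value $1$ on
$v_\gamma$ and vanish on the other weight spaces. Then
\begin{equation}\label{eq1.1}
\begin{aligned}
E_\alpha v_\gamma&=0, & f_\gamma F_\alpha&=0 &&\text{if }\gamma\cdot\alpha\ge0,\\
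F_\alpha v_\gamma&=0, & f_\gamma E_\alpha&=0 &&\text{if }\gamma\cdot\alpha\le0.
\end{aligned}
\end{equation}
For $\gamma,\zeta\in W\lambda$, the minor $[\gamma|\zeta]\in\Oq(G)\subset U^*$
is the functional $u\mapsto f_\gamma(uv_\zeta)$. Products are given by
\[
\bigl([\gamma|\zeta][\delta|\eta]\bigr)(u)
=(f_\gamma\otimes f_\delta)\bigl(u(v_\zeta\otimes v_\eta)\bigr).
\]
For $GL_n$ and $\epsilon_I=\sum_{i\in I}\epsilon_i$, the element
$[\epsilon_I|\epsilon_J]$ is the quantum minor $[I|J]$ of \cite{Goo}.
\end{subsec}

\begin{subsec}\label{sub1.3}\textbf{Braiding.}
Let $\Theta$ denote the \emph{inverse} of the quasi-R-matrix of
\cite[4.1]{Lus}. By \cite[8.30]{Jan}, it is the product over $\beta\in\Phi^+$,
in an order given by a reduced word for $w_0$, of the elements
\begin{equation}\label{eq1.2}
\Theta_\beta=\sum_{k\ge0}q_\beta^{k(k-1)/2}\,\qh_\beta^{\,k}\,[k]_{q_\beta}!\;
F_\beta^{(k)}\otimes E_\beta^{(k)}.
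\end{equation}
The divided powers here preserve the standard $\ZZ[q^{\pm1}]$-form of
$V(\lambda)$, and at $q=1$ the elements $E_\beta$, $F_\beta$ act as Chevalley
root vectors, up to sign. We also have $\Theta^{-1}=\overline\Theta$
\cite[4.1.3]{Lus}. The bar involution inverts $q$, and it fixes the generators
$E_\alpha$, $F_\alpha$ and the vectors $v_\gamma$.

Let $\pi$ multiply a tensor of vectors of weights $\gamma$ and $\delta$ by
$q^{\gamma\cdot\delta}$. Then
\[
\Rc=\mathrm{flip}\circ\pi\circ\Theta:\ V(\lambda)\otimes V(\mu)\longrightarrow
V(\mu)\otimes V(\lambda)
\]
is a module isomorphism \cite[Theorem 7.3]{Jan}. The braiding form on $\Oq(G)$
is $\bfr(a,b)=(a\otimes b)(\pi\Theta)$, so that
\begin{equation}\label{eq1.3}
\bfr\bigl([\gamma'|\gamma],[\delta'|\delta]\bigr)
=(f_{\delta'}\otimes f_{\gamma'})\,\Rc\,(v_\gamma\otimes v_\delta).
\end{equation}
For $GL_n$, this is the form used in \cite{Goo}.
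\end{subsec}

\begin{subsec}\textbf{Braid operators and contravariant forms.}
For a simple root $\alpha$, let $T_\alpha$ be Lusztig's operator
$T''_{\alpha,1}$ on finite dimensional modules. It commutes with module maps
and permutes weight spaces according to $s_\alpha$. By
\cite[5.2.2, 5.3.4]{Lus},
\begin{equation}\label{eq1.4}
\begin{aligned}
T_\alpha v_\gamma&=(-q_\alpha)^{\max(\pr\gamma\alpha,0)}\,v_{s_\alpha\gamma},\\
T_\alpha(v\otimes w)&=(T_\alpha\otimes T_\alpha)\,\Theta_\alpha(v\otimes w).
\end{aligned}
\end{equation}

Let $\varrho$ be the anti-automorphism of $U$ which fixes the Cartan part and
sends $E_\alpha\mapsto q_\alpha K_\alpha F_\alpha$ and $F_\alpha\mapsto
q_\alpha K_\alpha^{-1}E_\alpha$. There is a symmetric bilinear form $S$ on
$V(\lambda)$ with $S(v_\lambda,v_\lambda)=1$ and $S(uv,w)=S(v,\varrho(u)w)$
\cite[19.1.2]{Lus}. A rank one calculation gives $S(v_\gamma,v_\gamma)=1$, so
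$f_\gamma=S(v_\gamma,-)$. Since $\varrho$ is a coalgebra map, the product form
$S$ on a tensor product has the same adjunction property.
\end{subsec}

\begin{lemma}\label{lem1.5}
$S(\Rc v,w)=S(v,\Rc w)$ for all $v\in V(\lambda)\otimes V(\mu)$ and
$w\in V(\mu)\otimes V(\lambda)$.
\end{lemma}

\begin{proof}
By adjunction, it is enough to take for $v$ the generator
$v_{w_0\lambda}\otimes v_\mu$ of its module. This vector is fixed by $\Theta$.
In $\Rc w$, the nonconstant terms of $\Theta$ raise the weight of the factor in
$V(\lambda)$, so their contributions are orthogonal to $v$. Both sides
therefore equal $q^{w_0\lambda\cdot\mu}S(v_\mu\otimes v_{w_0\lambda},w)$.
\end{proof}

\begin{subsec}\textbf{Pairs and quadruples of weights.}
For weights $\gamma$ and $\delta$, set
\[
Q(\gamma,\delta)=\{\alpha\in\Phi\mid\gamma\cdot\alpha>0>\delta\cdot\alpha\},
\qquad Q^+(\gamma,\delta)=Q(\gamma,\delta)\cap\Phi^+,
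\]
\begin{equation}\label{eq1.5}
\mm(\gamma,\delta)=\prod_{\alpha\in Q^+(\gamma,\delta)}
(-q_\alpha)^{\min(\pr\gamma\alpha,\,-\pr\delta\alpha)}.
\end{equation}
The ordered pair $(\gamma,\delta)$ is \emph{thin} if
$\pr\gamma\alpha=1=-\pr\delta\alpha$ for all $\alpha\in Q^+(\gamma,\delta)$.
Let $\Omega(\gamma,\delta)$ be the set of vectors, including $0$, which are
sums of pairwise orthogonal roots from $Q^+(\gamma,\delta)$.

The value \eqref{eq1.3} vanishes unless $\gamma+\delta=\gamma'+\delta'$. By a
\emph{quadruple} we mean a list $x=(\gamma,\delta;\gamma',\delta')$ of weights
satisfying this equation, with $\gamma'\in W\gamma$ and $\delta'\in W\delta$.
The group $W$ acts on quadruples entrywise. Write $\bfr(x)$ for \eqref{eq1.3},
and set
\[
X(x)=Q(\gamma,\delta)\cap Q(\delta',\gamma').
\]
Let $P(x)\subseteq X(x)$ consist of the roots $\alpha$ such that
\[
\pr\gamma\alpha=\pr{\delta'}\alpha=1,\qquad
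\pr{\gamma'}\alpha=\pr\delta\alpha=-1.
\]
\end{subsec}

\section{Initial computations}\label{sec2}

For a quadruple $x=(\gamma,\delta;\gamma',\delta')$, define $\cN(x)$ by
\begin{equation}\label{eq2.1}
\bfr(x)=q^{\gamma\cdot\delta}\,
\frac{\mm(\gamma',\delta')}{\mm(\gamma,\delta)}\,\cN(x).
\end{equation}
In this section, $\alpha$ is a simple root, $s=s_\alpha$, and $T=T_\alpha$.

\begin{lemma}\label{lem2.1}
If neither $\alpha$ nor $-\alpha$ lies in $X(x)$, then $\cN(sx)=\cN(x)$.
\end{lemma}

\begin{proof}
The set $Q(\gamma,\delta)\cup Q(\gamma',\delta')$ cannot contain both $\alpha$
and $-\alpha$. After replacing $x$ by $sx$ if necessary, we may assume that it
does not contain $\alpha$. Write $k_+=\max(k,0)$, and set
\[
a=\pr\gamma\alpha_++\pr\delta\alpha_+,\qquad
a'=\pr{\gamma'}\alpha_++\pr{\delta'}\alpha_+,\qquad
e=\pr{\gamma+\delta}\alpha_+.
\]
By \eqref{eq1.1} and \eqref{eq1.4},
\begin{align*}
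T(v_\gamma\otimes v_\delta)&=(-q_\alpha)^a\,v_{s\gamma}\otimes v_{s\delta},\\
(f_{s\delta'}\otimes f_{s\gamma'})\,T&=(-q_\alpha)^{a'}f_{\delta'}\otimes
f_{\gamma'}.
\end{align*}
Since $T\Rc=\Rc T$, we get $\bfr(sx)=(-q_\alpha)^{a'-a}\bfr(x)$.

Now $s$ permutes $\Phi^+\setminus\{\alpha\}$. Hence $\mm(s\gamma,s\delta)$
differs from $\mm(\gamma,\delta)$ at most by a factor indexed by $\alpha$,
which occurs when $\gamma\cdot\alpha<0<\delta\cdot\alpha$. In all cases,
$\mm(s\gamma,s\delta)=(-q_\alpha)^{a-e}\mm(\gamma,\delta)$. Likewise,
$\mm(s\gamma',s\delta')=(-q_\alpha)^{a'-e}\mm(\gamma',\delta')$, and the lemma
follows.
\end{proof}

\begin{lemma}\label{lem2.2}
If $\alpha\in P(x)$ and $x^\flat=(s\gamma,s\delta;\gamma',\delta')$, then
\[
\cN(x)=t_\alpha\,\cN(sx)+(1-t_\alpha)\,\cN(x^\flat).
\]
\end{lemma}

\begin{proof}
Here $s\gamma=\gamma-\alpha$ and $s\delta=\delta+\alpha$, so $x^\flat$ is a
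quadruple. From \eqref{eq1.4},
\begin{align*}
T(v_{s\gamma}\otimes v_{s\delta})&=-q_\alpha\,v_\gamma\otimes v_\delta,\\
(f_{\delta'}\otimes f_{\gamma'})\,T&=-q_\alpha\bigl(f_{s\delta'}\otimes
f_{s\gamma'}+\qh_\alpha\,f_{\delta'}\otimes f_{\gamma'}\bigr).
\end{align*}
Thus $\bfr(x)=\bfr(sx)+\qh_\alpha\bfr(x^\flat)$. Now substitute \eqref{eq2.1},
using $\mm(\gamma,\delta)=-q_\alpha\mm(s\gamma,s\delta)$ and
$\mm(s\gamma',s\delta')=-q_\alpha\mm(\gamma',\delta')$.
\end{proof}

\section{A product over roots}\label{sec3}

\begin{subsec}\label{sub3.1}\textbf{Definition of $\xi(D)$.}
Let $\Psi$ be the set of roots lying in some linear subspace. A \emph{datum}
$D=(\Psi^+,p)$ consists of any positive system $\Psi^+$ in $\Psi$ and a vector
$p$ such that $\pr p\alpha\in\{0,\pm1\}$ for all $\alpha\in\Psi$. In this
section, positivity, simplicity and height refer to $\Psi^+$. Set
\[
P=\{\alpha\in\Psi\mid\pr p\alpha=1\},\qquad
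L=\{\alpha\in\Psi\mid\pr p\alpha=0\},
\]
and let $P^+$, $L^+$ be their intersections with $\Psi^+$. Let $\rho_L$ be half
the sum of $L^+$. For $\beta\in P$, define
\begin{equation}\label{eq3.1}
y_\beta=\prod_{\psi\in L^+}(-q_\psi)^{-\pr\beta\psi}
=\pm\,t_\beta^{-\pr{\rho_L}\beta}.
\end{equation}
For $z=\pm q^k$, put $\bb(z)=1-z$ if $k>0$, and $\bb(z)=1$ if $k\le0$. Note
that $\bb(z^2)=\bb(z)\bb(-z)$. Now define
\begin{equation}\label{eq3.2}
\Pi(D)=\prod_{\beta\in P^+}\frac{\bb(t_\beta y_\beta)}{\bb(y_\beta)}.
\end{equation}
A \emph{frame} is a set of pairwise orthogonal roots of $\Psi$ with sum $2p$.
Every frame is contained in $P$. We set $\xi(D)=\Pi(D)$ if there is a frame
consisting of positive roots, and $\xi(D)=0$ otherwise.

If $\alpha\in P$ is simple, we obtain two further data,
\[
D^\alpha=(s_\alpha\Psi^+,\,p),\qquad
D^\flat=(\Psi^+\cap\alpha^\perp,\;p-\alpha/2).
\]
Both have a smaller set $P^+$ than $D$ does. Such a root $\alpha$ exists
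whenever $P^+\ne\varnothing$.

Two observations will be used repeatedly. First, $\alpha\cdot\beta\ge0$ for
$\alpha,\beta\in P$, since otherwise $p$ would take the value $2$ on the coroot
$\alpha^\vee+\beta^\vee$. Second, for $\alpha\in P$ the vector
$p-\alpha=s_\alpha p$ also takes values in $\{0,\pm1\}$ on the coroots of
$\Psi$. Hence $|\pr\alpha\psi|\le2$ for $\psi\in\Psi$, and
$|\pr\alpha\psi|\le1$ for $\psi\in L$.
\end{subsec}

\begin{lemma}\label{lem3.2}
If $\alpha\in P$ is simple, then
\[
\Pi(D)=\bb(t_\alpha y_\alpha)\,\Pi(D^\flat),\qquad
\Pi(D^\alpha)=\bb(y_\alpha)\,\Pi(D^\flat).
\]
\end{lemma}

\begin{proof}
We first record the effect of reflecting $\Psi^+$ in a simple root $\phi$.
\begin{enumerate}
\item[(i)] If $\phi\in L$, then $y_\beta$ is replaced by
$y_{s_\phi\beta}=t_\phi^{\pr\beta\phi}y_\beta$. Since $s_\phi$ permutes $P^+$,
the product $\Pi$ is unchanged.
\item[(ii)] If $\phi\in P$, then the $y_\beta$ are unchanged, and $\Pi$ is
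multiplied by $\bb(y_\phi)/\bb(t_\phi y_\phi)$.
\end{enumerate}
By (ii), the second formula of the lemma follows from the first.

Next let $\beta\in P$ be orthogonal to $\alpha$, and let $y^\flat_\beta$ be the
value of \eqref{eq3.1} for $D^\flat$. Let $Z$ be the set of roots in $L$
orthogonal to neither $\alpha$ nor $\beta$. As $s_\alpha s_\beta
p=p-\alpha-\beta$, we have $\pr\alpha\psi=-\pr\beta\psi=\pm1$ for $\psi\in Z$.
So $s_\alpha s_\beta$ preserves $Z$ and reverses the sign of $\pr\beta\psi$.
Cancelling factors in pairs, we obtain
\begin{equation}\label{eq3.3}
y_\beta/y_\beta^\flat=
\prod_{\psi\in Z,\ \psi>0>s_\alpha s_\beta\psi}(-q_\psi)^{-\pr\beta\psi}.
\end{equation}

Fix $\Psi$, $p$ and $\alpha$. We prove the first formula for all positive
systems in which $\alpha$ is simple, by induction on $|P^+|$. Write
$t=t_\alpha$ and $y=y_\alpha$. In Cases 1 and 2 we pass to another such system,
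with smaller $P^+$, and check that both sides are multiplied by the same
factor.

\emph{Case 1: some simple root $\phi\ne\alpha$ lies in $P$.} Then
$\phi\cdot\alpha=0$, and \eqref{eq3.3} gives $y_\phi=y_\phi^\flat$. Reflect in
$\phi$, and apply (ii) to $D$ and to $D^\flat$.

\emph{Case 2: some simple root $\phi\in L$ is not orthogonal to $\alpha$.} Then
$\pr\alpha\phi=-1$, and $\beta=\alpha+\phi=s_\phi\alpha$ lies in $P$. Since
$\beta\cdot\alpha\ge0$, the integer $\pr\phi\alpha$ is $-1$ or $-2$.

If it is $-1$, reflect in $\phi$ and then in $\beta$. Afterwards $\alpha$ is
again simple, $D^\flat$ is unchanged, and the new values of $y_\alpha$,
$y_\beta$ are $y/t$, $y$. Both sides are multiplied by $\bb(y)/\bb(ty)$.

If it is $-2$, then $\beta\cdot\alpha=0$, the root $\alpha+\beta$ lies in $P$,
and $t_\phi=t_{\alpha+\beta}=t^2$. Reflect successively in $\phi$, $\beta$ and
$\alpha+\beta$. Afterwards $\alpha$ is again simple, and the new values of
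$y_\alpha$, $y_\beta$, $y_{\alpha+\beta}$ are $y/t^2$, $y$, $y^2/t^2$. Thus
$\Pi(D)$ is multiplied by
\[
\frac{\bb(y)}{\bb(ty)}\cdot\frac{\bb(y^2/t^2)}{\bb(y^2)}
=\frac{\bb(y/t)}{\bb(ty)}\cdot\frac{\bb(-y/t)}{\bb(-y)}.
\]
The first fraction on the right is the change in $\bb(t_\alpha y_\alpha)$. In
the original system $y_\beta=y/t^2$, and only $\psi=\phi$ contributes to
\eqref{eq3.3}, so $y_\beta^\flat=-y/t$. The only positive root of $D^\flat$
which changes sign is $\beta$. By (ii), the second fraction is therefore the
change in $\Pi(D^\flat)$.

\emph{Case 3: neither of the above.} Each simple root $\phi\neq\alpha$ either
satisfies $\pr p\phi=-1$ or is orthogonal to both $p$ and $\alpha$. Hence
$p-\alpha/2$ is antidominant. It follows that $\Pi(D^\flat)=1$, and that
$\alpha\cdot\psi\ge0$ for $\psi\in L^+$. So $\pr{\rho_L}\alpha\ge0$ and
$\bb(y)=1$. If $\beta\in P^+$ and $\beta\ne\alpha$, antidominance gives
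$\alpha\cdot\beta>0$. Then $\beta^\vee-\alpha^\vee$ is a positive coroot of
$L$, whence $\pr{\rho_L}\beta\ge1$ and $\bb(t_\beta y_\beta)=\bb(y_\beta)=1$.
Therefore $\Pi(D)=\bb(ty)$, as required.
\end{proof}

\begin{subsec}\label{sub3.3}\textbf{Exchanging a root into a frame.}
Let $B$ be a frame and $\phi\in P\setminus B$. Let $B_\phi$ be the set of roots
in $B$ not orthogonal to $\phi$, and put
\[
\chi=-\phi+\sum_{\beta\in B_\phi}\beta.
\]
Since $\sum_{\beta\in B}\pr\beta\phi=2$ and the terms are nonnegative, one of
the following holds.
\begin{enumerate}
\item[(1)] $B_\phi=\{\beta\}$, with $\pr\beta\phi=2$ and $\pr\phi\beta=1$. Then
$\chi=-s_\beta\phi$.
\item[(2)] $B_\phi=\{\beta_1,\beta_2\}$, with both $\pr{\beta_j}\phi=1$ and
with $\pr\phi{\beta_1}=1$. Then $\chi=s_{\beta_1}s_\phi\beta_2$.
\item[(3)] $B_\phi=\{\beta_1,\beta_2\}$, with both $\pr{\beta_j}\phi=1$ and
both $\pr\phi{\beta_j}=2$. Then $\chi\cdot\chi=0$.
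\end{enumerate}
So $\chi$ is a root or zero, and it is orthogonal to $\phi$ and to $B\setminus
B_\phi$. Replacing $B_\phi$ by $\{\phi,\chi\}\setminus\{0\}$ gives a new frame.
\end{subsec}

\begin{lemma}\label{lem3.4}
Let $\alpha\in P$ be simple, and set $Y=\{\phi\in P\mid\pr\alpha\phi=1\}$. Then
\begin{equation}\label{eq3.4}
y_\alpha=\prod_{\phi\in Y}(-q_\phi)^{\sgn\phi},
\end{equation}
where $\sgn\phi=\pm1$ for $\phi\in\pm\Psi^+$. If $D$ has a positive frame, then
the following also hold.

\textup{(a)} Some positive frame contains $\alpha$.

\textup{(b)} If every positive frame contains $\alpha$, then $y_\alpha=1$.
Otherwise, $y_\alpha=\pm q^k$ with $k>0$.
\end{lemma}

\begin{proof}
The reflection $s_\alpha$ maps $\{\psi\in L\mid\pr\alpha\psi=-1\}$ onto $Y$,
preserving signs and lengths. This gives \eqref{eq3.4}.

(a) Exchange $\alpha$ into a positive frame which omits it. The vector $\chi$
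has nonnegative height, so the new frame is positive.

(b) Let $B$ be any positive frame containing $\alpha$, and let
$\sigma=\prod_{\beta\in B}s_\beta$. Since $-\sigma$ fixes $p$ and $\alpha$, the
map $\phi\mapsto\phi^*=-\sigma\phi$ is an involution of $Y$. For $\phi\in Y$ we
have $B_\phi=B_{\phi^*}=\{\alpha,\beta\}$ for some $\beta\neq\alpha$, and
\begin{equation}\label{eq3.5}
\phi+\phi^*=\pr\phi\alpha\,\alpha+\pr\phi\beta\,\beta,
\end{equation}
with both coefficients in $\{1,2\}$. So $\phi$ and $\phi^*$ are not both
negative, and \eqref{eq3.4} reduces to the product of the $-q_\phi$ over
\[
Y_0=\{\phi\in Y\mid\phi>0,\ \phi^*>0\}.
\]

Suppose that $\phi\in Y_0$. Exchanging $\phi$ or $\phi^*$ into $B$ produces the
vector $\alpha+\beta-\phi$ or $\alpha+\beta-\phi^*$. By \eqref{eq3.5}, at least
one of these has nonnegative height. That exchange yields a positive frame
without $\alpha$. This proves the first assertion.

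Now suppose that a positive frame $B'$ omits $\alpha$. Take for $B$ the frame
obtained by exchanging $\alpha$ into $B'$. Case (3) of \S\ref{sub3.3} cannot
occur, because $\alpha$ is simple. In case (1), the root $\beta=\alpha+\chi$
lies in $Y$, and $\beta^*=\beta$. In case (2), $\beta_1\in Y$ and
$\beta_1\cdot\chi>0$, so
\[
\beta_1^*=\beta_2+\bigl(\pr{\beta_1}\chi-1\bigr)\chi
\]
is positive. In both cases $Y_0\ne\varnothing$, which proves the second
assertion.
\end{proof}

\begin{proposition}\label{prop3.5}
If $\alpha\in P$ is simple, then
\begin{equation}\label{eq3.6}
\xi(D)=(1-t_\alpha y_\alpha)\,\xi(D^\flat)
=t_\alpha\,\xi(D^\alpha)+(1-t_\alpha)\,\xi(D^\flat).
\end{equation}
For every datum, $\xi(D)$ is zero or a product of binomials $1\pm q^k$ with
$k>0$.
\end{proposition}

\begin{proof}
The positive frames of $D^\alpha$ are those of $D$ which omit $\alpha$. By
Lemma \ref{lem3.4}(a), $D$ has a positive frame if and only if $D^\flat$ does.
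If there is none, all terms vanish. Otherwise, Lemmas \ref{lem3.2} and
\ref{lem3.4}(b) give
\[
\xi(D)=(1-t_\alpha y_\alpha)\,\xi(D^\flat),\qquad
\xi(D^\alpha)=(1-y_\alpha)\,\xi(D^\flat),
\]
and \eqref{eq3.6} follows. Iterating the first equation proves the last
statement.
\end{proof}

\begin{corollary}\label{cor3.6}
Let $\omega$ be a vector such that $\omega\cdot p=0$ and $\omega\cdot\beta\le0$
for all $\beta\in P^+$. Then $\xi(\Psi^+,p)=\xi(\Psi^+\cap\omega^\perp,p)$.
\end{corollary}

\begin{proof}
Every positive frame lies in $\omega^\perp$, so the two data have the same
positive frames. We may assume that one exists, and that $P^+\ne\varnothing$.
Choose a simple root $\alpha\in P$. By Lemma \ref{lem3.4}(a),
$\alpha\in\omega^\perp$. The hypotheses pass to $D^\alpha$ and $D^\flat$, so
the result follows from the second expression in \eqref{eq3.6}, by induction
on $|P^+|$.
\end{proof}

\section{Computation of $\bfr\bigl([\gamma'|\gamma],[\delta'|\delta]\bigr)$}
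\label{sec4}

The inductions in this section are on the number $n(\gamma)$ of positive roots
$\alpha$ with $\gamma\cdot\alpha>0$. If $n(\gamma)=0$, then $v_\gamma$ is a
lowest weight vector, and $\Theta$ fixes $v_\gamma\otimes v_\delta$. Otherwise
there is a simple root $\alpha$ with $\gamma\cdot\alpha>0$. For $s=s_\alpha$ we
then have $n(s\gamma)<n(\gamma)$ and
\begin{equation}\label{eq4.1}
Q^+(s\gamma,s\delta)=s\bigl(Q^+(\gamma,\delta)\setminus\{\alpha\}\bigr).
\end{equation}
In particular, $(s\gamma,s\delta)$ is thin if $(\gamma,\delta)$ is.

\begin{lemma}\label{lem4.1}
Let $(\gamma,\delta)$ be thin.

\textup{(a)} $\alpha\cdot\beta\ge0$ for all $\alpha,\beta\in
Q^+(\gamma,\delta)$.

\textup{(b)} $\alpha\cdot\phi\le0$ for $\alpha\in Q^+(\gamma,\delta)$ and
$\phi\in Q^+(\gamma-\alpha,\delta+\alpha)$.

\textup{(c)} For $\theta\in\Omega(\gamma,\delta)$, the pair
$(\gamma-\theta,\delta+\theta)$ is thin and is $W$-conjugate to
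$(\gamma,\delta)$.
\end{lemma}

\begin{proof}
(a) Otherwise $\alpha^\vee+\beta^\vee$ is the coroot of a root in
$Q^+(\gamma,\delta)$, and $\gamma$ takes the value $2$ on it.

(b) Otherwise $\phi\in Q^+(\gamma,\delta)$ and $\pr\gamma\phi\ge2$.

(c) We may remove the orthogonal summands of $\theta$ one at a time, so let
$\theta=\alpha\in Q^+(\gamma,\delta)$. The new pair is
$(s_\alpha\gamma,s_\alpha\delta)$. If $\phi\in
Q^+(s_\alpha\gamma,s_\alpha\delta)$, then $s_\alpha\phi$ is positive by (b), so
it lies in $Q^+(\gamma,\delta)$. Hence
$\pr{s_\alpha\gamma}\phi=1=-\pr{s_\alpha\delta}\phi$.
\end{proof}

\begin{lemma}\label{lem4.2}
If $(\gamma,\delta)$ is thin, then $\Rc(v_\gamma\otimes v_\delta)$ is a linear
combination of the vectors $v_{\delta+\theta}\otimes v_{\gamma-\theta}$ with
$\theta\in\Omega(\gamma,\delta)$.
\end{lemma}

\begin{proof}
This is clear when $n(\gamma)=0$. Otherwise choose $\alpha$ and $s$ as above.
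By \eqref{eq1.1} and \eqref{eq1.4}, $v_\gamma\otimes v_\delta$ is a multiple of
$T_\alpha(v_{s\gamma}\otimes v_{s\delta})$. By induction and \eqref{eq4.1},
$\Rc(v_\gamma\otimes v_\delta)$ is therefore a combination of vectors
$T_\alpha(v_{s\delta'}\otimes v_{s\gamma'})$, where
$(\gamma',\delta')=(\gamma-\theta,\delta+\theta)$ and
$\theta\in\Omega(\gamma,\delta)$.

Such a vector is a multiple of $v_{\delta'}\otimes v_{\gamma'}$ unless
$\alpha\in Q(\gamma',\delta')$. In that event,
$\pr{\gamma'}\alpha=1=-\pr{\delta'}\alpha$ by Lemma \ref{lem4.1}(c), and the
only additional term is a multiple of $v_{\delta'+\alpha}\otimes
v_{\gamma'-\alpha}$. Moreover, $(\gamma+\delta)\cdot\alpha=0$, so $\alpha\in
Q^+(\gamma,\delta)$ and $\pr\gamma\alpha=1$. Thus $\theta\cdot\alpha=0$. By
Lemma \ref{lem4.1}(a), $\alpha$ is orthogonal to each summand of $\theta$, and
so $\theta+\alpha\in\Omega(\gamma,\delta)$.
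\end{proof}

\begin{subsec}\label{sub4.3}\textbf{Definition of $\xi(x)$.}
Let $x=(\gamma,\delta;\gamma',\delta')$ be a quadruple. Put
$P^+(x)=P(x)\cap\Phi^+$, and let $L^+(x)$ be the set of positive roots
orthogonal to all four weights. If $\gamma-\gamma'$ is a sum, possibly empty,
of pairwise orthogonal roots from $P^+(x)$, define
\begin{equation}\label{eq4.2}
\xi(x)=\prod_{\beta\in P^+(x)}\frac{\bb(t_\beta y_\beta)}{\bb(y_\beta)},
\qquad\text{where}\quad
y_\beta=\prod_{\psi\in L^+(x)}(-q_\psi)^{-\pr\beta\psi}.
\end{equation}
Otherwise, set $\xi(x)=0$. When $(\gamma,\delta)$ is thin, the condition just
stated is equivalent to $\gamma-\gamma'\in\Omega(\gamma,\delta)$.

To connect this with Section \ref{sec3}, let $\Psi(x)$ be the set of roots
orthogonal to both $\gamma+\delta$ and $\gamma+\gamma'$, and put
\[
p=(\gamma-\gamma')/2,\qquad D(x)=(\Psi(x)\cap\Phi^+,\,p).
\]
The vectors $p$, $\gamma$, $-\delta$, $-\gamma'$, $\delta'$ have the same inner
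product with each root of $\Psi(x)$. Consequently, if $D(x)$ is a datum, then
$\xi(x)=\xi(D(x))$. Also, any $\phi\in\Psi(x)$ with $p\cdot\phi>0$ lies in
$X(x)$. So $D(x)$ is a datum when $X(x)=P(x)$. It is also a datum when
$(\gamma,\delta)$ and $(\gamma',\delta')$ are both thin, since such a root
satisfies either $\phi\in Q^+(\gamma,\delta)$ or $-\phi\in
Q^+(\gamma',\delta')$.
\end{subsec}

\begin{theorem}\label{thm4.4}
Let $x=(\gamma,\delta;\gamma',\delta')$ be a quadruple such that either

\textup{(a)} $(\gamma,\delta)$ is thin, or

\textup{(b)} $X(x)=P(x)$.

\noindent Then
\begin{equation}\label{eq4.3}
\bfr\bigl([\gamma'|\gamma],[\delta'|\delta]\bigr)=q^{\gamma\cdot\delta}\,
\frac{\mm(\gamma',\delta')}{\mm(\gamma,\delta)}\,\xi(x).
\end{equation}
Condition \textup{(b)} holds whenever at least one of $\gamma$, $\delta$ is
minuscule.
\end{theorem}

\begin{proof}
If $\gamma$ or $\delta$ is minuscule, each $\alpha\in X(x)$ satisfies
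$\pr{\gamma-\gamma'}\alpha=\pr{\delta'-\delta}\alpha=2$, and so lies in $P(x)$.
This proves the last statement.

We show that $\cN(x)=\xi(x)$, by induction on $n(\gamma)$. If $n(\gamma)=0$,
both sides are $1$ for $\gamma'=\gamma$ and $0$ otherwise. Now let $\alpha$ be
a simple root with $\gamma\cdot\alpha>0$, and let $s=s_\alpha$. In case (a),
Lemma \ref{lem4.2} allows us to assume that
$\gamma-\gamma'\in\Omega(\gamma,\delta)$, and then $(\gamma',\delta')$ is thin.
So $D=D(x)$ is a datum in both cases. The quadruple $sx$ satisfies the same
hypothesis as $x$, whence $\cN(sx)=\xi(sx)$.

Suppose that $\alpha\notin X(x)$. Then $\alpha\notin\Psi(x)$, so $s$ carries
$D(x)$ to $D(sx)$, and $\xi(sx)=\xi(x)$. Since also $-\alpha\notin X(x)$, Lemma
\ref{lem2.1} finishes this case.

Suppose from now on that $\alpha\in X(x)$. We claim that $\alpha\in P(x)$,
which needs proof only in case (a). Write $\gamma-\gamma'=\sum_j\beta_j$ with
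orthogonal $\beta_j\in Q^+(\gamma,\delta)$, and let $\sigma=\prod_j
s_{\beta_j}$, so that $(\gamma',\delta')=(\sigma\gamma,\sigma\delta)$. The root
\[
-\sigma\alpha=-\alpha+\sum\nolimits_j\pr\alpha{\beta_j}\,\beta_j
\]
lies in $Q(\gamma,\delta)$. The coefficients in the sum are nonnegative by
Lemma \ref{lem4.1}(a), and they are not all zero. As $\alpha$ is simple,
$-\sigma\alpha$ is positive. Thinness, applied to $\alpha$ and to
$-\sigma\alpha$, proves the claim.

Thus Lemma \ref{lem2.2} applies, with
$x^\flat=(\gamma-\alpha,\delta+\alpha;\gamma',\delta')$. We next check that
$x^\flat$ satisfies the same hypothesis as $x$, that $D(x^\flat)$ is a datum,
and that
\begin{equation}\label{eq4.4}
\alpha\cdot\phi\le0\qquad\text{for all }\phi\in P^+(x^\flat).
\end{equation}
In case (a), all three statements follow from Lemma \ref{lem4.1} and
\S\ref{sub4.3}. In case (b), let $\phi\in X(x^\flat)$. If $\alpha\cdot\phi>0$,
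then $\phi\in X(x)$ and $\pr\gamma\phi\ge2$. If $\alpha\cdot\phi<0$, then
$s\phi\in X(x)$ and $\pr{\gamma'}{s\phi}=\pr{\gamma'+\alpha}\phi\le-2$. Both
contradict (b). Hence $\alpha\cdot\phi=0$, so $\phi\in X(x)=P(x)$ and $\phi\in
P(x^\flat)$. The three statements follow.

Now $\Psi(x^\flat)\cap\alpha^\perp=\Psi(x)\cap\alpha^\perp$, and the vector of
$D(x^\flat)$ is $p-\alpha/2$, which is orthogonal to $\alpha$. By induction,
\eqref{eq4.4}, and Corollary \ref{cor3.6} with $\omega=\alpha$,
\[
\cN(x^\flat)=\xi(x^\flat)=\xi(D^\flat).
\]
Furthermore, $\Psi(sx)=\Psi(x)$, and $s$ carries $D(sx)$ to $D^\alpha$. So
$\cN(sx)=\xi(D^\alpha)$. Lemma \ref{lem2.2} and Proposition \ref{prop3.5} now
give
\[
\cN(x)=t_\alpha\,\xi(D^\alpha)+(1-t_\alpha)\,\xi(D^\flat)=\xi(D)=\xi(x).
\qedhere
\]
\end{proof}

\section{General commutation relations}\label{sec5}

\begin{subsec}\textbf{Definition of the coefficients.}
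For a thin pair $(\gamma,\delta)$ and $\theta\in\Omega(\gamma,\delta)$, set
\begin{equation}\label{eq5.1}
c_\theta(\gamma,\delta)=
\frac{\mm(\gamma-\theta,\delta+\theta)}{\mm(\gamma,\delta)}
\prod_{\substack{\beta\in Q^+(\gamma,\delta)\\ \pr\theta\beta=2}}
\frac{\bb(t_\beta y_\beta)}{\bb(y_\beta)}.
\end{equation}
Here $y_\beta=\prod_\psi(-q_\psi)^{-\pr\beta\psi}$, with $\psi$ running over
the positive roots orthogonal to $\gamma$, $\delta$ and $\theta$. We have
$c_0(\gamma,\delta)=1$. By Proposition \ref{prop3.5}, each
$c_\theta(\gamma,\delta)$ is a signed power of $q$ times a product of binomials
$1\pm q^k$, $k>0$. Lemma \ref{lem4.2} and Theorem \ref{thm4.4} together say
that
\begin{equation}\label{eq5.2}
\Rc(v_\gamma\otimes v_\delta)=q^{\gamma\cdot\delta}
\sum_{\theta\in\Omega(\gamma,\delta)}c_\theta(\gamma,\delta)\,
v_{\delta+\theta}\otimes v_{\gamma-\theta}.
\end{equation}
\end{subsec}

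\begin{theorem}\label{thm5.2}
Let $\lambda,\mu$ be dominant weights, and let $\gamma,\zeta\in W\lambda$ and
$\delta,\eta\in W\mu$. Assume that $(\delta,\gamma)$ and $(\zeta,\eta)$ are
thin, as is always the case when $\lambda$ and $\mu$ are minuscule. Then
\begin{equation}\label{eq5.3}
\begin{aligned}
q^{\gamma\cdot\delta}\sum_{\theta\in\Omega(\delta,\gamma)}
&c_\theta(\delta,\gamma)\,[\gamma+\theta|\zeta]\,[\delta-\theta|\eta]\\
&=q^{\zeta\cdot\eta}\sum_{\kappa\in\Omega(\zeta,\eta)}
c_\kappa(\zeta,\eta)\,[\delta|\eta+\kappa]\,[\gamma|\zeta-\kappa],
\end{aligned}
\end{equation}
and also
\begin{equation}\label{eq5.4}
\begin{aligned}
q^{\gamma\cdot\delta}\,&[\gamma|\zeta]\,[\delta|\eta]\\
&=q^{\zeta\cdot\eta}
\sum_{\substack{\theta\in\Omega(\delta,\gamma)\\ \kappa\in\Omega(\zeta,\eta)}}
\overline{c_\theta(\delta,\gamma)}\,c_\kappa(\zeta,\eta)\,
[\delta-\theta|\eta+\kappa]\,[\gamma+\theta|\zeta-\kappa].
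\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Let $u\in U$ and $w=v_\zeta\otimes v_\eta$. By Lemma \ref{lem1.5},
\begin{equation}\label{eq5.5}
S(\Rc v,\,uw)=S(v,\,u\Rc w)\qquad\text{for all }v\in V(\mu)\otimes V(\lambda).
\end{equation}
Taking $v=v_\delta\otimes v_\gamma$ and expanding both sides by \eqref{eq5.2}
gives \eqref{eq5.3}.

By Lemma \ref{lem4.1}(c), $(\delta-\theta)\cdot(\gamma+\theta)=
\delta\cdot\gamma$ for $\theta\in\Omega(\delta,\gamma)$. So \eqref{eq5.2} shows
that $\Theta(v_\delta\otimes v_\gamma)=\sum_\theta c_\theta(\delta,\gamma)\,
v_{\delta-\theta}\otimes v_{\gamma+\theta}$. Since $\Theta^{-1}=
\overline\Theta$ and extremal vectors are bar invariant,
\[
\Rc^{-1}(v_\gamma\otimes v_\delta)=q^{-\gamma\cdot\delta}
\sum_{\theta\in\Omega(\delta,\gamma)}\overline{c_\theta(\delta,\gamma)}\,
v_{\delta-\theta}\otimes v_{\gamma+\theta}.
\]
Taking this vector for $v$ in \eqref{eq5.5} gives \eqref{eq5.4}.
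\end{proof}

\begin{subsec}\label{sub5.3}\textbf{Specialization.}
The exponent $\zeta\cdot\eta-\gamma\cdot\delta$ is an integer, and the
coefficients \eqref{eq5.1} lie in $\ZZ[q^{\pm1}]$. After division by
$q^{\gamma\cdot\delta}$, the relations are therefore identities between
$\ZZ[q^{\pm1}]$-valued functionals on Lusztig's integral form of $U$. They
remain valid when $q$ is specialized to a nonzero element of any field, as in
\cite{Goo}.
\end{subsec}

Over $\KK$, a standard centralizer argument shows that nothing is missing from
our list in the minuscule case.

\begin{proposition}
Let $\lambda$ and $\mu$ be minuscule. Every linear relation among the products
$[\gamma|\zeta][\delta|\eta]$ and $[\delta|\eta][\gamma|\zeta]$, where
$\gamma,\zeta\in W\lambda$ and $\delta,\eta\in W\mu$, is a $\KK$-linear
combination of the relations \eqref{eq5.3} for $(\lambda,\mu)$ and for
$(\mu,\lambda)$.
\end{proposition}

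\begin{proof}
It is enough to show that any assignment of scalars to these formal products
which satisfies \eqref{eq5.3} is evaluation at an element of $U$. Since the
extremal vectors are bases, such an assignment is a pair of linear operators,
$A$ on $V(\lambda)\otimes V(\mu)$ and $A'$ on $V(\mu)\otimes V(\lambda)$, with
$\Rc A=A'\Rc$ and $\Rc A'=A\Rc$. (If $\lambda=\mu$, then $A=A'$.) So $A$
commutes with $\Rc^2$.

Up to a common factor, $\Rc^2$ acts on a summand $V(\nu)$ by
$q^{\nu\cdot(\nu+2\rho)}$, where $2\rho$ is the sum of $\Phi^+$
\cite[\S8.4]{KlSc}. The familiar decompositions of the tensor products of two
minuscule modules are multiplicity free, and their highest weights form a chain
in the dominance order. These eigenvalues are therefore distinct, and $A$
preserves each summand. By the density theorem, $A$ is the action of some $u\in
U$. Then $A'=\Rc A\Rc^{-1}$ is also the action of $u$.
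\end{proof}

\section{Necessity of the hypotheses}\label{sec6}

\begin{theorem}\label{thm6.1}
Let $\lambda,\mu$ be dominant weights, $\zeta\in W\lambda$ and $\eta\in W\mu$.
The following are equivalent, where $\zeta'$ and $\eta'$ range over $W\lambda$
and $W\mu$.

\textup{(a)} The pair $(\zeta,\eta)$ is thin.

\textup{(b)} $\Rc(v_\zeta\otimes v_\eta)$ is a linear combination of the
vectors $v_{\eta'}\otimes v_{\zeta'}$.

\textup{(c)} $[\lambda|\zeta][w_0\mu|\eta]$ is a linear combination of the
products $[w_0\mu|\eta'][\lambda|\zeta']$.
\end{theorem}

\begin{proof}
Lemma \ref{lem4.2} shows that (a) implies (b). Assume (b), and let $\alpha\in
Q^+(\zeta,\eta)$. By \eqref{eq1.2}, the component of $\Theta(v_\zeta\otimes
v_\eta)$ in $V(\lambda)_{\zeta-\alpha}\otimes V(\mu)_{\eta+\alpha}$ is
congruent to $\qh_\alpha\,F_\alpha v_\zeta\otimes E_\alpha v_\eta$ modulo
$(q-1)^2$. Since $\zeta\cdot\alpha>0>\eta\cdot\alpha$, the vectors $F_\alpha
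v_\zeta$ and $E_\alpha v_\eta$ are nonzero at $q=1$. So the component is
nonzero, and $\zeta-\alpha$, $\eta+\alpha$ are extremal weights. They thus have
the same lengths as $\zeta$, $\eta$, which means that
$\pr\zeta\alpha=1=-\pr\eta\alpha$. This proves (a).

Finally, let $v=v_{w_0\mu}\otimes v_\lambda$. By \eqref{eq5.5}, which holds for
all $\zeta$ and $\eta$,
\[
q^{\lambda\cdot w_0\mu}\bigl([\lambda|\zeta][w_0\mu|\eta]\bigr)(u)
=S\bigl(v,\,u\Rc(v_\zeta\otimes v_\eta)\bigr).
\]
As $v$ generates $V(\mu)\otimes V(\lambda)$ and $S$ is nondegenerate, a vector
$w$ is determined by the functional $u\mapsto S(v,uw)$. For
$w=v_{\eta'}\otimes v_{\zeta'}$, this functional is
$[w_0\mu|\eta'][\lambda|\zeta']$. Hence (b) and (c) are equivalent.
\end{proof}

By a \emph{triangular relation} for $[\gamma|\zeta]$ and $[\delta|\eta]$, we
mean an identity of the form \eqref{eq5.3} or \eqref{eq5.4} with arbitrary
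coefficients, the coefficient of $[\gamma|\zeta][\delta|\eta]$ on the left
being nonzero. Here $\theta$ and $\kappa$ may be any sums of positive roots for
which the minors are defined.

\begin{corollary}
Let $G$ be simple, and let $\lambda,\mu$ be nonzero dominant weights.
Triangular relations exist for all $\gamma,\zeta\in W\lambda$ and
$\delta,\eta\in W\mu$ if and only if $\lambda$ and $\mu$ are both minuscule.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{thm5.2}. Conversely, when $\gamma=\lambda$ only
$\theta=0$ can occur. Taking $\delta=w_0\mu$, we see from Theorem \ref{thm6.1}
that every pair in $W\lambda\times W\mu$ is thin. Each of the two orbits spans
the weight space and has sum zero, so each takes both signs on any positive
root. Thinness now forces $\pr\lambda\alpha\le1$ and $\pr{w_0\mu}\alpha\ge-1$
for all $\alpha\in\Phi^+$.
\end{proof}

\begin{subsec}\textbf{Example.}
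Some hypothesis is needed in Theorem \ref{thm4.4} for any product of binomials
to give the answer. Let $G=SL_3$, with simple roots $\alpha_1,\alpha_2$ and
$\beta=\alpha_1+\alpha_2$. Take $\lambda=2\varpi_1+\varpi_2$, where the
$\varpi_i$ are the fundamental weights, and
$x=(\lambda,w_0\lambda;w_0\lambda,\lambda)$.

We have $\lambda-w_0\lambda=3\beta$. In
$\Theta=\Theta_{\alpha_2}\Theta_\beta\Theta_{\alpha_1}$, only terms with
exponents $(k,3-k,k)$ contribute to $\bfr(x)$, and $k\le1$ because
$E_{\alpha_1}^2v_{w_0\lambda}=0$. For $k=0$ the two matrix entries are signed
powers of $q$, by \eqref{eq1.4}, since $E_\beta$, $F_\beta$ are conjugates of
generators under a braid operator. For $k=1$, a calculation at $q=1$ in
$S^2\mathbb C^3\otimes\bigwedge^2\mathbb C^3$, where $v_\lambda=e_1^2\otimes
(e_1\wedge e_2)$ and $v_{w_0\lambda}=e_3^2\otimes(e_2\wedge e_3)$, gives
\[
F_{\alpha_2}F_\beta^{(2)}F_{\alpha_1}v_\lambda=\pm2v_{w_0\lambda},\qquad
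E_{\alpha_2}E_\beta^{(2)}E_{\alpha_1}v_{w_0\lambda}=\pm v_\lambda.
\]
Up to a signed power of $q$, it follows that $\bfr(x)=(q-q^{-1})^3[2]_q\,h(q)$,
where
\[
h(q)=[3]_q+(q-q^{-1})g(q),\qquad g\in\ZZ[q^{\pm1}],\quad g(1)=\pm2.
\]
Thus $h'(1)/h(1)=\pm4/3$. If $\bfr(x)$ were a monomial times a quotient of
products of binomials $1\pm q^k$, then $h(q)=q^jh(q^{-1})$ for some integer
$j$, because $h(1)\neq0$. That would give $h'(1)/h(1)=j/2$, a contradiction.

The same value occurs, up to a monomial, for minors of a fundamental weight. In
$E_6$, with Bourbaki's numbering and highest root $\tilde\alpha$, the roots
$\tilde\alpha-\alpha_2-\alpha_4$ and $\alpha_4$ are conjugate to a pair of
adjacent simple roots, and $\varpi_4$ takes the values $2$ and $1$ on them. One
then computes in the corresponding Levi subalgebra.
\end{subsec}

\section{Some explicit cases}\label{sec7}

\begin{subsec}\textbf{Ordinary and spin minors.}
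Index the weights of the exterior powers for $GL_n$ by subsets $J\subseteq
\{1,\dots,n\}$ as usual. In types $B_n$ and $D_n$, let $J$ stand for the spin
weight $\frac12\sum_{j\in J}\epsilon_j-\frac12\sum_{j\notin J}\epsilon_j$. A
quadruple $x=(J,N;I,M)$ then satisfies $I\cap M=J\cap N$ and $I\cup M=J\cup N$.
Write $I\setminus J=\{i_1<\dots<i_k\}$, and set
\[
d_l=\bigl|(J\setminus I)\cap[1,i_l]\bigr|-l+1,\qquad e=|J|-|I|.
\]
We claim that
\begin{equation}\label{eq7.1}
\xi(x)=\begin{cases}
\prod_{l=1}^k(1-q^{2d_l})&(GL_n),\\[3pt]
\prod_{l=1}^k(1-q^{2d_l})\ \prod_{j=1}^{e/2}(1-q^{4j-2})&(D_n),\\[3pt]
\prod_{l=1}^k(1-q^{4d_l})\ \prod_{j=1}^{e}\bigl(1+(-q^2)^j\bigr)&(B_n).
\end{cases}
\end{equation}

Only the roots supported on the symmetric difference $I\triangle J$ affect
$\xi(x)$. List this set in increasing order, and record $+$ for an element of
$J$ and $-$ for an element of $I$. An adjacent pair $+-$ ending at $i_l$ gives
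a simple root $\alpha\in P$. Counting signs in \eqref{eq3.4} shows that
$t_\alpha y_\alpha=t_\alpha^{d_l}$. Passing to $D^\flat$ deletes the pair and
leaves the other $d_j$ unchanged, so we may iterate \eqref{eq3.6}. If the word
ever begins with $-$, there is no positive frame and $d_1=0$, so both sides of
\eqref{eq7.1} vanish. Otherwise we arrive at a word of $e$ plus signs. In type
$D$ the last two letters give a simple root with $1-t_\alpha
y_\alpha=1-q^{2e-2}$. In type $B$ the last letter gives one with $1-t_\alpha
y_\alpha=1+(-q^2)^e$. Deleting these letters and repeating proves
\eqref{eq7.1}.

Let $\ell(A;A')$ count the pairs $(a,a')\in A\times A'$ with $a>a'$. In the
three cases, $\mm(J,N)$ equals, respectively,
\[
(-q)^{\ell(N\setminus J;\,J\setminus N)},\qquad
(-q)^{\ell(J\triangle N;\,J\setminus N)},\qquad
(-q)^{|J\setminus N|}(-q^2)^{\ell(J\triangle N;\,J\setminus N)}.
\]
For $GL_n$, Theorem \ref{thm4.4} is thus another form of
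\cite[Theorem 4.6]{Goo}, while \eqref{eq5.3} and \eqref{eq5.4} become
\cite[Theorems 5.2, 6.3]{Goo}. For instance,
\[
\bfr\bigl([45678|12345],[123459|456789]\bigr)
=q^2(-q)^{3-12}(1-q^2)(1-q^4)(1-q^6),
\]
in agreement with \cite[Example 4.7]{Goo}.
\end{subsec}

\begin{subsec}\textbf{Example.}
$[C_n]$ Let $x=(\epsilon_i,-\epsilon_i;-\epsilon_i,\epsilon_i)$. Then
$y_{2\epsilon_i}=1$, and $y_{\epsilon_i-\epsilon_j}=-q^{2(n-j+1)}$ for $j>i$.
The other roots of $P^+(x)$ contribute $1$ to \eqref{eq4.2}, so the product
telescopes to $(1-q^2)(1+q^{2(n-i+1)})$. Hence
\[
\bfr(x)=(q-q^{-1})\bigl(1+q^{-2(n-i+1)}\bigr),
\]
which is the corresponding entry of the symplectic R-matrix of \cite{RTF}.
\end{subsec}

\begin{subsec}\textbf{Example.}
$[E_7]$ Let $\varpi$ be the minuscule fundamental weight, and let
$x=(\varpi,-\varpi;-\varpi,\varpi)$. Here $P(x)$ consists of $27$ positive
roots. In three successive applications of \eqref{eq3.6}, the set $Y$ of Lemma
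\ref{lem3.4} has $16$, $8$ and $0$ elements. Therefore
\[
\bfr\bigl([-\varpi|\varpi],[\varpi|{-\varpi}]\bigr)
=-q^{-57/2}(1-q^2)(1-q^{10})(1-q^{18}).
\]
\end{subsec}

\begin{subsec}\textbf{Example.}
$[E_8]$ There are no nonzero minuscule weights, but Theorem \ref{thm5.2} still
applies to many minors. The extremal weights of the adjoint module are the
roots. For roots $\gamma$ and $\delta$, the only candidates for a root
violating thinness are $\gamma$ and $-\delta$. Thus $(\gamma,\delta)$ is thin
exactly when $\gamma\cdot\delta\ge0$, or when $\gamma$ is negative and $\delta$
is positive.
\end{subsec}

\end{document}
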